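# A pigeonhole proof of Zdomskyy's theorem on unions of Menger spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zdomskyy proved that $\operatorname{add}(M(X))\ge\operatorname{add}(M(\omega^\omega))\ge\mathfrak g$ for every hereditarily Lindelöf space $X$, where $M(X)$ is the ideal generated by the Menger subspaces of $X$. We prove this from the definitions. The bound $\mathfrak g$ reduces to the observation that a single block of an interval partition cannot lie on both sides of a cut point.

## 1. Introduction

A space is *Menger* if from each sequence of open covers one can select finite subfamilies that together cover the space. No separation axioms are assumed. Let $M(X)$ be the family of subsets of $X$ that are contained in Menger subspaces of $X$. Let $\operatorname{add}(M(X))$ be the least size of a subfamily of $M(X)$ whose union is not in $M(X)$, or $\infty$ if there is none.

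A family $G$ of infinite subsets of $\omega$ is *groupwise dense* if:

- whenever $A\in G$, $A'$ is infinite and $A'\setminus A$ is finite, we have $A'\in G$;
- for each partition of $\omega$ into finite intervals (*blocks*), some union of infinitely many blocks belongs to $G$.

The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection.

**Main Theorem** (Zdomskyy [9, Theorem 4]). *For every hereditarily Lindelöf space $X$,*
$$\operatorname{add}(M(X))\ \ge\ \operatorname{add}(M(\omega^\omega))\ \ge\ \mathfrak g .$$

### Previous proofs

The original proof [9] first characterizes the Menger property through semifilters generated by large covers. It also uses Talagrand's characterization of meager semifilters, the existence of closed copies of $\omega^\omega$ in suitable analytic sets, and a semifilter version of a theorem of Blass and Mildenberger [3].

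The simplest earlier proof of the bound $\mathfrak g$ that I know is due to Tsaban and Zdomskyy [7], and is reproduced in [6]. It is written for zero-dimensional separable metrizable spaces and does not treat the first inequality. Its steps are as follows.

1. Pass to a Menger set $Y\subseteq\omega^\omega$ by Hurewicz's characterization through continuous images.
2. Use the preservation of the Menger property under products with compact spaces to see that $\mathcal P(\omega)\times Y$ is Menger.
3. Show that a certain subset of this product is $F_\sigma$, and hence Menger.
4. Project it to $\mathcal P(\omega)$ and collapse the blocks of an interval partition.
5. Observe that a failure of groupwise density would make $[\omega]^\omega$ Menger, a contradiction.

### What is new

The new ingredient is the proof of Lemma 1, which replaces these five steps by one explicit sequence of covers and a pigeonhole argument with two intervals. It uses no auxiliary space, no characterization theorem and no preservation theorem, and it works in every topological space. The groupwise dense family itself is the one from [7], rewritten for covers. Its "next element" functions are a standard device for working with $\mathfrak g$ (see [1, 3]).

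The first inequality follows from Lemma 2. That lemma is the standard compactness argument for compact-valued maps (compare [9, Lemma 1]), given here in full. Applying it directly to boxes in $\omega^\omega$ makes both directions of the semifilter characterization unnecessary.

Section 2 is the entire proof and relies on no cited result. An independent appendix gives a short proof of the other result announced in the abstract of [9].

## 2. Proof of the Main Theorem

An *array* on a space $Z$ is a family of open sets $U(n,k)$, for $n,k\in\omega$, such that each row $U(n,0)\subseteq U(n,1)\subseteq\cdots$ covers $Z$. A sequence of countable open covers gives an array: let $U(n,k)$ be the union of the first $k$ members of the $n$th cover. So a Lindelöf space $Z$ is Menger exactly when, for every array $U$ on $Z$, some $g\in\omega^\omega$ satisfies
$$Z=\bigcup_n U(n,g(n)). \tag{1}$$
The array $U(n,k)=\{f: f(n)<k\}$ shows that $\omega^\omega$ is not Menger, since $g$ itself is never covered.

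If $Y\subseteq Z$ is Menger and $V$ is an array on $Z$, then there is $h\in\omega^\omega$ such that
$$\text{each } y\in Y \text{ lies in } V(n,h(n)) \text{ for infinitely many } n. \tag{2}$$
Indeed, for each $m$ choose $h_m$ with $Y\subseteq\bigcup_{n\ge m}V(n,h_m(n))$, and put $h(n)=\max_{m\le n}h_m(n)$.

In both lemmas below, $U$ is an array on $Z$ and $Y$ is a Menger subspace of $Z$. For an infinite $A\subseteq\omega$, let $g_A(n)=\min\{a\in A: a\ge n\}$.

**Lemma 1.** *The family $G(Y)$ of all infinite $A\subseteq\omega$ such that each $y\in Y$ lies in $U(n,g_A(n))$ for infinitely many $n$ is groupwise dense.*

*Proof.* If $A'$ is infinite and $A'\setminus A$ is finite, then $g_{A'}(n)\ge g_A(n)$ for all large $n$. This gives the first condition.

Fix an interval partition, and let $P$ be the set of left endpoints of its blocks. Put
$$V(n,c)=\bigcup_{b\in P,\ n<b<c}\bigl(U(n,b)\cap U(b,c)\bigr).$$
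These open sets increase with $c$. Each row covers $Z$: given a point, choose first $b$ and then $c$ large enough. So $V$ is an array, and we may take $h$ as in (2).

Choose blocks $I_0<I_1<\cdots$ with $\min I_{j+1}\ge h(n)$ for all $n\le\max I_j$. Then each interval $[n,h(n))$ meets at most one of them. We claim that $A=\bigcup_j I_j$ belongs to $G(Y)$.

Let $y\in Y$. For arbitrarily large $n$ there is $b\in P$ with $n<b<h(n)$ and
$$y\in U(n,b)\cap U(b,h(n)).$$
At most one chosen block meets $[n,h(n))$, and no block meets both $[n,b)$ and $[b,h(n))$. So $A$ misses one of these two intervals.

- If $A$ misses $[n,b)$, then $g_A(n)\ge b$, and so $y\in U(n,g_A(n))$.
- If $A$ misses $[b,h(n))$, then $g_A(b)\ge h(n)$, and so $y\in U(b,g_A(b))$.

Since $b>n$ and $n$ is arbitrarily large, $A\in G(Y)$. ∎

For $z\in Z$, let $f_z(n)=\min\{k: z\in U(n,k)\}$, and let $K_z$ be the compact box $\prod_n\{0,\dots,f_z(n)\}\subseteq\omega^\omega$.

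**Lemma 2.** *The set $K(Y)=\bigcup_{y\in Y}K_y$ is Menger.*

*Proof.* It suffices to consider a sequence of covers of $K(Y)$ by basic cylinders of $\omega^\omega$. Such covers are countable. Let $W(n,k)$ be the union of the first $k$ members of the $n$th cover, and put
$$O(n,k)=\{y\in Y: K_y\subseteq W(n,k)\}.$$
Each row of $O$ is increasing, and it covers $Y$ because the boxes are compact.

To see that $O(n,k)$ is open in $Y$, choose $m$ such that membership in $W(n,k)$ depends only on the first $m$ coordinates. Let $y\in O(n,k)$, and let $z$ lie in the neighborhood $Y\cap\bigcap_{i<m}U(i,f_y(i))$ of $y$. Then $f_z(i)\le f_y(i)$ for $i<m$, so each $g\in K_z$ agrees below $m$ with $\min(g,f_y)\in K_y$. Hence $z\in O(n,k)$.

Thus $O$ is an array on $Y$. Choose $h$ with $Y=\bigcup_nO(n,h(n))$. Then $K(Y)\subseteq\bigcup_nW(n,h(n))$. ∎

**Proof of the Main Theorem.** Take $\kappa$ members of $M(X)$ and enlarge them to Menger subspaces $Y_\alpha\subseteq X$, for $\alpha<\kappa$. Their union $Z$ is Lindelöf. Fix an array $U$ on $Z$. To show that $Z$ is Menger, and hence that the original union is in $M(X)$, we need $g$ satisfying (1).

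Suppose that $\kappa<\mathfrak g$. By Lemma 1 there is $A\in\bigcap_\alpha G(Y_\alpha)$, and $g=g_A$ satisfies (1). Thus $\operatorname{add}(M(X))\ge\mathfrak g$. The case $X=\omega^\omega$ is the second inequality.

Suppose that $\kappa<\operatorname{add}(M(\omega^\omega))$. By Lemma 2, the set $\bigcup_\alpha K(Y_\alpha)$ belongs to $M(\omega^\omega)$, so it omits some $g\in\omega^\omega$. For each $z\in Z$ we have $g\notin K_z$. Hence $g(n)>f_z(n)$ for some $n$, and so $z\in U(n,g(n))$. Thus (1) holds, which proves the first inequality. ∎

**Remark.** Lemma 1 alone shows that every Lindelöf union of fewer than $\mathfrak g$ Menger subspaces is Menger. Its proof forms only finite unions and intersections of the given sets, so it applies unchanged to countable clopen or Borel covers. Taking $Z=\omega^\omega$ and $U(n,k)=\{f:f(n)<k\}$ recovers the groupwise density theorem of [7].

## Appendix. The splitting theorem

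Nothing in this appendix is needed for the Main Theorem.

A space is *Hurewicz* if from each sequence of open covers one can select finite subfamilies so that each point is covered by all but finitely many of them. A cover is *large* if each point lies in infinitely many of its members. The property $\mathrm{Split}(\Lambda,\Lambda)$ says that every large open cover contains two disjoint large covers. The cardinal $\mathfrak u$ is the least size of a base for a nonprincipal ultrafilter on $\omega$. As usual, paracompact spaces are Hausdorff, so their open covers have subordinate locally finite partitions of unity.

**Theorem** (Zdomskyy [9, Theorem 5]). *If $\mathfrak u<\mathfrak g$, then every Lindelöf paracompact space $X$ satisfying $\mathrm{Split}(\Lambda,\Lambda)$ is Hurewicz.*

The proof in [9] and the shorter zero-dimensional proof in [8] both invoke Laflamme's trichotomy theorem [4]. The proof below avoids that theorem, although its ideas are known. Step 2 adapts Tsaban's slalom argument [5]. Step 3 is the part of the Blass–Laflamme argument ([2, 4]; see [1, §9]) that is actually needed.

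*Proof.* **Step 1: splitting allows repetitions.** Let $V_0,V_1,\dots$ be open sets such that each point lies in $V_j$ for infinitely many $j$. We show that there is a partition $\omega=J_0\cup J_1$ such that both subsequences $(V_j)_{j\in J_i}$ have this property.

If every tail of the sequence has a finite subcover, cut $\omega$ into consecutive finite intervals that each index a cover. Assign them alternately to $J_0$ and $J_1$.

Otherwise, discard an initial segment so that no finite subcover remains. Cut the remaining indices into consecutive finite intervals $L_m$ such that $W_m=\bigcup_{j\in L_m}V_j$ contains a point outside $\bigcup_{l<m}W_l$. The sets $W_m$ are distinct and form a large cover. Split this cover, and put $L_m$ on the same side as $W_m$. Assign unused indices arbitrarily.

**Step 2: reduction to intervals.** Let $\{O_{n,k}:k\in\omega\}$, for $n\in\omega$, be open covers of $X$. For each $n$, take a locally finite partition of unity $(\varphi_{n,k})_k$ with $\varphi_{n,k}=0$ outside $O_{n,k}$. The functions
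$$s_n=n+\sum_{i\le n}\sum_k k\,\varphi_{i,k}$$
are continuous and satisfy $s_{n+1}\ge s_n+1$. Each $x$ lies in $O_{n,k}$ for some $k\le s_n(x)$, namely the least $k$ with $\varphi_{n,k}(x)>0$. Put
$$S_x=\{k\in\omega: |k-s_n(x)|<1\text{ for some }n\}.$$
Each $S_x$ is infinite, each $n$ contributes at most two of its elements, and each set $\{x:k\in S_x\}$ is open.

It suffices to find an interval partition, with blocks $[p_j,p_{j+1})$, such that every $S_x$ meets all but finitely many blocks. Indeed, for each $x$ and all large $n$, the set $S_x$ then has more than $2n$ elements below $p_{3n}$. One of them is contributed by some $m\ge n$, so $s_n(x)\le s_m(x)<p_{3n}$. Hence $x\in\bigcup_{k<p_{3n}}O_{n,k}$ for all large $n$, as required.

**Step 3: such a partition exists.** Suppose not. Let $\mathcal B$ be a base of size $\mathfrak u$ for a nonprincipal ultrafilter. For $B\in\mathcal B$, let $H_B$ consist of the infinite sets $A$ for which there is $x\in X$ such that
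$$\text{for all sufficiently large } a<b \text{ in } A,\quad [a,b)\cap S_x\ne\emptyset\ \Longrightarrow\ [a,b)\cap B\neq\emptyset .$$

The family $H_B$ is groupwise dense. The first condition is immediate. For the second, given an interval partition, merge consecutive blocks so that each merged block meets $B$. By our supposition, some $S_x$ misses infinitely many merged blocks; let $A$ be their union. If $a<b$ are in $A$ and $[a,b)$ contains a point of $S_x$, then $[a,b)$ contains the whole merged block of that point, and so meets $B$. Thus $A\in H_B$.

Since $\mathfrak u<\mathfrak g$, some $A=\{a_0<a_1<\cdots\}$ lies in every $H_B$. Apply Step 1 to the open sets
$$V_j=\{x: S_x\cap[a_j,a_{j+1})\ne\emptyset\}$$
to obtain $J_0$ and $J_1$. The two sets $\bigcup_{j\in J_i}[a_j,a_{j+1})$ partition a cofinite set. So one of them, say the one with $i=0$, contains some $B\in\mathcal B$. A point $x$ witnessing $A\in H_B$ then lies in $V_j$ for only finitely many $j\in J_1$, a contradiction. ∎
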